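# Nonlinearly stable vortex solitons in dispersive Kerr media with a quintic correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vector amplitude equation for optical pulses in a uniform Kerr medium, with a defocusing quintic term of arbitrary strength. In two and three dimensions we construct smooth, exponentially localized vortex solitons with radially symmetric intensity and nonzero angular momentum. We prove that at large power they are orbitally stable for all time against all small perturbations of finite energy. No symmetry of the perturbation and no spectral hypothesis is assumed. The vortex part may carry any fraction of the power below 3/5 in three dimensions, and below 1/2 in two. The result holds for the vector Schrödinger equation and on an explicit interval of negative dispersion in which the second time derivatives are retained.

PACS 42.65.Tg; 05.45.Yv

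## 1. Introduction

A short optical pulse of comparable length and width has to be described by a vector field in three dimensions. Kovachev, Ivanov, Dakova, Pavlov and Kovachev [1], following [2], showed that its amplitude obeys a 3D+1 vector nonlinear Schrödinger equation when the dispersion parameter $\beta=k_0v^2k''$ equals $-1$. They gave the exact vortex $\sqrt2\,r^{-1}e^{i(Kr+\Omega t)}\hat x$, where $\hat x=x/r$, and predicted stable three-dimensional vortices. This leaves three difficulties. The solution is singular and its intensity $2/r^2$ is not integrable. The evidence for stability is numerical. Finally, the reduction is exact at only one value of $\beta$. For a cold plasma $\beta=-\omega_p^2/\omega^2$, so this value is reached only at the cutoff.

A defocusing quintic term is known from computations to remove the growing modes of broad vortex solitons in two [3,4] and three [5] dimensions, also for two components [6]. This does not settle nonlinear stability: Cuccagna and Maeda [7] described a radiative mechanism that makes spectrally stable scalar vortices unstable. Composite solitons, in which a fundamental mode guides a vortex, were introduced in [8]. In saturable media they are linearly stable when the vortex component is weak, and lose stability as it grows [9].

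The rigorous results stop short of full stability. Existence is proved, and stability left open, for Klein–Gordon vortices [10] and for semi-vortices with spin–orbit coupling [11]. The closest work is that of Chávez Nambo and Sarbach [12] on the Schrödinger–Poisson system. They construct fields composed of several angular multiplets and prove stability under perturbations with the same symmetry. They leave general perturbations as an open problem.

Here we combine the $l=1$ field of [1] with an $l=0$ component and prove nonlinear stability under arbitrary perturbations. To our knowledge this is the first such proof for a localized spinning soliton in a uniform, isotropic, conservative medium with a local nonlinearity. We use the energy method [13] with the largest eigenvalue of the conserved coherency matrix. This integral prevents the transfer of power from the vortex to the fundamental mode. Deformation of the vortex into a dipole is prevented by the near incompressibility of a flat-top pulse.

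## 2. Amplitude equation with a quintic term

### 2.1 Normalization for negative dispersion

We take the equation of [1] in the frame moving with the group velocity. Self-steepening is neglected, as it is there, and a quintic term with any $\varepsilon>0$ is added:
$$-i\alpha A_t+\Delta_\perp A-\beta A_{zz}-(1+\beta)(A_{tt}-2A_{tz})+\gamma|A|^2A-\varepsilon|A|^4A=0. \tag{1}$$
Here $\alpha,\gamma>0$ and $-1\le\beta<0$. Put $\ell^2=16\varepsilon/(3\gamma^2)$. We conjugate $A$ and measure $A,x_\perp,z,t$ in the units $(3\gamma/4\varepsilon)^{1/2}$, $\ell$, $\ell|\beta|^{1/2}$, $\alpha\ell^2$. The result is
$$iA_t+\Delta A-bA_{tt}+2\kappa A_{tz}+4|A|^2A-3|A|^4A=0, \tag{2}$$
with $b=(1+\beta)/(\alpha\ell)^2$ and $\kappa=(1+\beta)/(\alpha\ell|\beta|^{1/2})$. We assume $4(b+\kappa^2)<1$, that is,
$$-1\le\beta<-\frac{3\gamma^2}{3\gamma^2+4\varepsilon\alpha^2}. \tag{3}$$

We consider (2) for $A\in\mathbb C^n$ and $x\in\mathbb R^d$, with $d=2,3$, $n\ge d$ and $z=x_d$. The Schrödinger case is $b=\kappa=0$. For $d=2$ this case is the paraxial equation, with $t$ the propagation distance.

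### 2.2 Integrals of motion

Let $W(\rho)=\rho(1-\rho)^2$ and $I(A)=\int|\nabla A|^2+W(|A|^2)$. Equation (2) conserves the energy and the Hermitian coherency matrix,
$$E=b\|A_t\|^2+I(A)-\|A\|^2,\qquad G=\int AA^*+ib(A_tA^*-AA_t^*)-2i\kappa A_zA^*. \tag{4}$$
Norms without an index are $L^2$ norms, and a dot denotes the real scalar product.

The state is $A\in X=H^1$ if $b=0$, and $(A,A_t)\in X=H^1\times L^2$ if $b>0$. In the second case a shear of $z$ turns the principal part into a wave operator. We use the standard local theory [17,18], whose contraction arguments do not depend on $n$. It gives local solutions, continuous in $X$ and conserving (4), with an existence time bounded below near any compact set of data.

## 3. Vortex solutions of finite energy

Fix $0<s<d/(d+2)$ and write the power as $M=|B_1|R^d$, where $B_R$ is the ball of radius $R$. Positive constants $c,C$ do not depend on $R$, and $o(1)$ refers to $R\to\infty$. The following statement is proved in Appendix 1. Its flat-top limit is the same as that of the scalar soliton [15].

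**Proposition 1.** *For large $R$ there are radial functions $f,g$, positive for $r>0$, with $\|f\|^2=(1-s)M$ and $\|g\|^2=sM$, such that $U=(f,g\hat x)$ is smooth, decays exponentially, and satisfies*
$$Hf=0,\qquad H(g\hat x)=\lambda g\hat x,\qquad H=-\Delta+W'(a^2)-\mu,\quad a=|U|. \tag{5}$$
*Here $\mu=o(1)$ and*
$$0<R^2\lambda\le\Lambda_d(1-s)^{-2/d}+o(1),\qquad \Lambda_2=\tfrac{75}{22},\quad\Lambda_3=\tfrac{126}{29}. \tag{6}$$
*Write $U=au$ with $u=(\cos\chi,\hat x\sin\chi)$, and let $a_\infty(t)=(1+e^{2t})^{-1/2}$. For some $R_*=R+o(R)$,*
$$\sup_r|a(r)-a_\infty(r-R_*)|=o(1),\qquad |a'|\le Ca, \tag{7}$$
$$|\nabla u|\le C/R\ \text{ everywhere},\qquad 0<\chi'\le CR^{-2}\big(1+(R_*-r)_+\big)\ \text{ for } r\ge R/4. \tag{8}$$
*Whenever $aw\in H^1$ and $1\le l\le R/3$,*
$$\int_{r>R_*-l}a^2|w|^2\le ClR\int a^2\big(|\nabla w|^2+R^{-2}|w|^2\big). \tag{9}$$

The index 0 will denote the first component of a field, and the index 1 all the others together. With $q=\lambda\sin^2\chi-|\nabla u|^2=O(R^{-2})$, equations (5) give
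$$Ha=qa,\qquad \operatorname{div}(a^2\nabla u)=a^2\big(qu-\lambda(0,u_1)\big), \tag{10}$$
$$(r^{d-1}a^2\chi')'=r^{d-1}a^2\Big(\frac{d-1}{r^2}-\lambda\Big)\sin\chi\cos\chi. \tag{11}$$

As for necklace-ring solitons [14], the angular harmonics can be redistributed among the components without changing the intensity. Call a complex $(n-1)\times d$ matrix $Y$ *admissible* if $\operatorname{Re}Y^*Y=1$, and put $U_Y=(f,gY\hat x)$. Then $|U_Y|=a$.

Set $\mu_0=\mu$ and $\mu_1=\mu+\lambda$. By (3) there are frequencies $\omega_0<\omega_1$ with
$$1+\omega_j+(b+\kappa^2)\omega_j^2=\mu_j,\qquad \Gamma_j:=1+2(b+\kappa^2)\omega_j\ge c .$$
For $\Omega=\operatorname{diag}(\omega_0,\omega_1,\dots,\omega_1)$, substitution shows that
$$A=e^{-i\Omega(t-\kappa z)}U_Y \tag{12}$$
solves (2). Let $\Phi_Y\in X$ be its state at $t=0$.

**Theorem.** *Assume (3) and $0<s<d/(d+2)$. There is $R_0$ such that, for $R\ge R_0$ and every admissible $Y_0$, the soliton $\Phi_{Y_0}$ is orbitally stable. That is, for each $\epsilon>0$ there is $\delta>0$ such that every solution starting within $\delta$ of $\Phi_{Y_0}$ in $X$ is global and stays within $\epsilon$ of*
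$$\mathcal O=\{e^{i\vartheta}\Phi_Y(\cdot-x_0):\ \vartheta\in\mathbb R,\ x_0\in\mathbb R^d,\ Y\text{ admissible},\ YY^*=Y_0Y_0^*\}.$$

The profiles in $\mathcal O$ are all copies of one profile. Indeed, $Y^*Y=1+iK$ with $K$ real and antisymmetric, and for $d\le3$ the spectrum fixes $K$ up to an orthogonal transformation. Hence $Y$ differs from $Y_0$ by a rotation or reflection of $x$ and a unitary map of the components.

The main examples, for $d=n=3$ and $d=n=2$, are
$$U_Y=\big(f,\ g\sin\theta\,e^{i\varphi},\ g\cos\theta\big),\qquad U_Y=\big(f,\ g\,e^{i\varphi}\big). \tag{13}$$
Each contains a phase vortex of unit charge and has angular momentum $\operatorname{Im}\int U_Y^*\partial_\varphi U_Y=2sM/d$. The choice $d=3$, $n=4$, $Y=1$ gives the angular structure of [1] itself, guided by a fourth component.

## 4. Second variation of the energy

### 4.1 Order of the guided modes

**Lemma 2.** *For large $R$ we have $\lambda\ge cR^{-2}$, and $H\ge\lambda+cR^{-2}$ on the orthogonal complement of $f,g\hat x_1,\dots,g\hat x_d$.*

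*Proof.* Take any sequence $R\to\infty$. Along a subsequence, $R^2\lambda\to\Lambda$ and, by (8), $\chi(Rr)\to\chi_\infty(r)$ uniformly on $[0,1]$. Integration of (11) gives convergence of the derivatives on $(0,1)$. Hence $R^2q(Rr)$ converges boundedly to
$$q_\infty=\Lambda S-\chi_\infty'^2-(d-1)S/r^2,\qquad S=\sin^2\chi_\infty .$$
The function $\chi_\infty$ solves (11) with $a=1$ and $\lambda=\Lambda$. By (8), $\chi_\infty(0)=\chi_\infty'(1)=0$. The mean of $S$ over $B_1$ is $s$. Uniqueness for the differential equation then gives $0<\chi_\infty<\pi/2$ on $(0,1]$.

Let $H_\infty=-\Delta+q_\infty$ on $B_1$, with the Neumann condition. Its ground state is $\cos\chi_\infty$, with eigenvalue 0. Its lowest $l=1$ modes are $\hat x_j\sin\chi_\infty$, with eigenvalue $\Lambda$, so $\Lambda>0$. All other nonradial modes lie strictly above $\Lambda$.

Consider an excited radial mode $\eta\cos\chi_\infty$ with eigenvalue $\Lambda'$. Put $\sigma=r^{(d-1)/2}\cos\chi_\infty$, $p=\sigma'/\sigma$ and $\xi=\sigma\eta'$. Differentiating $-\sigma^{-2}(\sigma^2\eta')'=\Lambda'\eta$ gives
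$$-\xi''+(p^2-p')\xi=\Lambda'\xi,\qquad \xi(1)=0,\qquad \xi=O(r^{(d+1)/2}).$$
We have
$$p'+p^2=q_\infty+\frac{(d-1)(d-3)}{4r^2},\qquad p=\frac{d-1}{2r}-\chi_\infty'\tan\chi_\infty .$$
Minimizing $2p^2+\chi_\infty'^2$ over the value of $\chi_\infty'$, we obtain
$$p^2-p'\ge\frac1{r^2}\left[\frac{(d-1)^2}{2}\,\frac{1-S}{1+S}+(d-1)S+\frac{(d-1)(3-d)}4\right]-\Lambda .$$
The bracket is at least $3/4$ for $d=2$ and at least $4\sqrt2-4$ for $d=3$. It is therefore at least $\nu^2-\frac14$, with $\nu=1$ and $\nu=\frac43$ respectively. Hence $\Lambda'+\Lambda\ge j_{\nu,1}^2$, where $j_{\nu,k}$ are the positive zeros of the Bessel function $J_\nu$.

Rayleigh's sum $\sum_kj_{\nu,k}^{-4}=[16(\nu+1)^2(\nu+2)]^{-1}$ [19] gives $j_{\nu,1}^2>4(\nu+1)\sqrt{\nu+2}$. Using (6) and $s<d/(d+2)$, we find
$$d=2:\quad j_{\nu,1}^2>8\sqrt3>\tfrac{150}{11}\ge2\Lambda,$$
$$d=3:\quad j_{\nu,1}^2>17>\tfrac{252}{29}\big(\tfrac52\big)^{2/3}\ge2\Lambda .$$
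Thus $\Lambda'>\Lambda$.

Suppose now that the gap fails along a sequence. The essential spectrum of $H$ begins at $1-\mu$. So there are eigenfunctions $a\eta$, orthogonal to $f$ and $g\hat x_j$, with eigenvalues at most $\lambda+o(R^{-2})$ and $\|a\eta\|^2=R^d$. By (10),
$$\langle a\eta,Ha\eta\rangle=\int a^2(|\nabla\eta|^2+q\eta^2). \tag{14}$$
A subsequence of $\eta(R\,\cdot)$ therefore converges weakly in $H^1_{\rm loc}(B_1)$ to some $\eta_\infty\in H^1(B_1)$. By (9), no $L^2$ norm is lost at or beyond the boundary. The limit has norm one and is orthogonal to $\cos\chi_\infty$ and $\hat x_j\sin\chi_\infty$. Its energy for $H_\infty$ is at most $\Lambda$, which is a contradiction. ∎

### 4.2 Perturbations of the amplitude

Let $L=H-q+2a^2W''(a^2)$. By (7), its potential is uniformly close to that of
$$L_\infty=-\partial_t^2+1-12a_\infty^2+15a_\infty^4,\qquad t=r-R_* .$$
The ground state of $L_\infty$ is $-a_\infty'>0$, with the simple eigenvalue 0. Its essential spectrum is $[1,\infty)$.

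Normalize radial eigenfunctions $\psi$ of $L$ in $L^2(r^{d-1}dr)$. For eigenvalues at most $1/2$, the usual weighted (Agmon) estimate gives
$$\int_0^\infty e^{|r-R_*|}\psi^2r^{d-1}dr\le C. \tag{15}$$
Hence $r^{(d-1)/2}\psi$, shifted by $R_*$, converges in $L^2$ along subsequences to an eigenfunction of $L_\infty$, and orthogonality is preserved. A cutoff of $a_\infty'$ serves as a trial function. It follows that the lowest radial eigenvalue $e$ tends to 0, and that the remaining radial spectrum lies above some $c_0>0$. From now on $\psi>0$ is the lowest eigenfunction. Its convergence and (15) show that
$$\int a\psi\, r^{d-1}dr\quad\text{and}\quad-\int a'\psi\, r^{d-1}dr\quad\text{lie between } cR^{(d-1)/2}\text{ and }CR^{(d-1)/2}. \tag{16}$$

Differentiation of $Ha=qa$ gives $La'=-(d-1)a'/r^2+q'a$. By (7), (8) and (11), $|q'|\le CR^{-3}(1+|r-R_*|)^2$ for $r\ge R/4$. Cut $a'$ off between $R/4$ and $R/2$ and test with $\psi$. The cutoff error is exponentially small by (15), and (16) gives
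$$e=-(d-1+o(1))R^{-2}. \tag{17}$$

For a real $\phi\in H^1$, write $\phi=h(\hat x)\psi(r)+\phi^\perp$, with $\phi^\perp$ orthogonal to $\psi$ on almost every ray. Let $\nabla_\tau$ be the tangential part of the gradient, and put
$$D^2=\|\phi^\perp\|^2+\|\nabla_\tau\phi\|^2+R^{-2}\|\phi\|_{H^1}^2 .$$
Since $\|h\|\le RD$, estimates (15) and (16) imply
$$\|\phi\|_{L^2(r<R_*-R^{1/6})}\le CD,\qquad \|a\phi\|_{L^1}\le CR^{(d+1)/2}D. \tag{18}$$

**Lemma 3.** *If $\int\phi\,\psi\,\hat x=0$, then $\langle\phi,L\phi\rangle+CR^{-d-1}\langle a,\phi\rangle^2\ge cD^2$.*

*Proof.* Integration along rays gives
$$\langle\phi,L\phi\rangle\ge e\|h\|^2+c_0\|\phi^\perp\|^2+\|\nabla_\tau\phi\|^2 .$$
Let $\bar h$ be the mean of $h$. By hypothesis $h$ has no $l=1$ part, and the $l=2$ eigenvalue of the sphere is $2d$. The Cauchy–Schwarz inequality in $r$ and (15) give
$$2d\,\|h-\bar h\|^2\le\|\nabla_{S^{d-1}}h\|^2\le(1+o(1))R^2\|\nabla_\tau\phi\|^2 .$$
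By (16) and $\|a\|\le CR^{d/2}$,
$$R^{-2}\bar h^2\le CR^{-d-1}\langle a,\phi\rangle^2+CR^{-1}\|\phi^\perp\|^2 .$$
Since $d-1<2d$, these bounds and (17) control $\|\phi^\perp\|^2+\|\nabla_\tau\phi\|^2+R^{-2}\|h\|^2$. Finally, $\|\nabla\phi\|^2\le\langle\phi,L\phi\rangle+C\|\phi\|^2$. ∎

### 4.3 Perturbations of the polarization

An admissible $Y$ is a real isometry of $\mathbb R^d$ into $\mathbb C^{n-1}=\mathbb R^m$, where $m=2n-2$. Choose real coordinates in which it is the standard inclusion, so that $U_Y=U$. This field is a critical point of
$$\mathcal S(A)=I(A)-\mu\|A\|^2-\lambda\|A_1\|^2 .$$
The quadratic term of $\mathcal S(U+v)$ is
$$Q(v)=Q_0(v)+2\int W''(a^2)(U\cdot v)^2,\qquad Q_0(v)=\langle v,Hv\rangle-\lambda\|v_1\|^2 .$$
Write $v=\phi u+aw$ with $u\cdot w=0$ pointwise, and put
$$Z^2=\int a^2(|\nabla w|^2+R^{-2}|w|^2),\qquad \delta_j=\int U_j\cdot v_j,\qquad|\delta|^2=\delta_0^2+\delta_1^2 .$$
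For fixed $R$, $D+Z$ is equivalent to $\|v\|_{H^1}$, by (7) and (8). We impose three conditions:

(a) $\int fv_1=0$ and $\int f\operatorname{Im}v_0=0$.

(b) The $m\times d$ matrix $\int g\,v_1\hat x^T$ has a symmetric upper $d\times d$ block, and its other rows vanish.

(c) $\int\phi\,\psi\,\hat x=0$.

**Lemma 4.** *Under (a)–(c), for large $R$,*
$$Q(v)+CR^{-d-1}|\delta|^2\ge c(D^2+Z^2).$$

*Proof.* Put $\eta=\phi/a$. By (14), and by the second equation of (10) tested with $\eta w$,
$$Q(v)=\langle\phi,L\phi\rangle+Q_0(aw)+\mathcal C,$$
$$\mathcal C=4\int a^2\eta\,(\nabla u\cdot\nabla w-\lambda u_1\cdot w_1)=-4\int a^2\,\nabla\eta\cdot(w\cdot\nabla u). \tag{19}$$

*The coupling term.* Both expressions in (19) are linear in $\phi$. Split $\phi$ by a radial cutoff on $[R_*-l-1,R_*-l]$, with $l=R^{1/6}$. For the inner part, the first expression, (8) and (18) give the bound $CR^{-1}DZ$. For the outer part, the second expression and (7)–(9) give the bound
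$$C\big(lR^{-2}\|\phi\|_{H^1}+R^{-1}\|\nabla_\tau\phi\|\big)(lR)^{1/2}Z\le Cl^{3/2}R^{-1/2}DZ .$$
Therefore
$$|\mathcal C|\le CR^{-1/4}DZ. \tag{20}$$

*The polarization term.* Let $\Pi$ be the orthogonal projection onto the fields $(\zeta f,\ \xi f+gK\hat x)$, with $\zeta\in\mathbb C$, $\xi\in\mathbb R^m$ and $K\in\mathbb R^{m\times d}$. This space has an orthonormal basis bounded pointwise by $CR^{-d/2}a$. Thus (18) gives $\|\Pi(\phi u)\|\le CR^{1/2}D$.

By (a) and (b), $\Pi v$ is the sum of a field $k=(0,gK\hat x)$, with $K$ a symmetric traceless $d\times d$ matrix, and a field of norm at most $CR^{-d/2}|\delta|$. Hence
$$\|\Pi(aw)-k\|\le\varrho:=C\big(R^{1/2}D+R^{-d/2}|\delta|\big).$$
On the range of $\Pi$, the form $Q_0$ is negative only along $(0,\xi f)$, and $k$ has no such part. Lemma 2 gives
$$Q_0(aw)\ge cR^{-2}\|(1-\Pi)aw\|^2-\lambda\varrho^2. \tag{21}$$

The field $k$ is the deformation towards a dipole, and it necessarily changes the intensity. Indeed, $\int a^2\sin^4\chi\ge s^2M$ by Cauchy–Schwarz, so
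$$\|u\cdot k\|^2=\int a^2\sin^4\chi\,(\hat x\cdot K\hat x)^2\ge c\|k\|^2 .$$
Since $u\cdot w=0$, this implies $\|k\|\le C\|aw-k\|$. Consequently $\|aw\|\le C(\|(1-\Pi)aw\|+\varrho)$. Also $Z^2\le Q_0(aw)+CR^{-2}\|aw\|^2$ by (14). Together with (21) this gives
$$Q_0(aw)\ge cZ^2-CR^{-1}D^2-CR^{-d-2}|\delta|^2 .$$
Adding Lemma 3 and (20) completes the proof. ∎

## 5. Nonlinear stability of the vortices

We now prove the Theorem.

### 5.1 The conserved functional

For any state put $\tilde A=e^{-i\kappa\Omega z}A$ and $P=A_t+i\Omega A$. Terms containing $P$ are absent if $b=0$. Let $G_0$ be the first diagonal entry of $G$, and $G_1=\operatorname{tr}G-G_0$. Substitution in (4) gives
$$G_j=\Gamma_j\|\tilde A_j\|^2-2b\operatorname{Im}\int A_j^*P_j+2\kappa\operatorname{Im}\int\tilde A_j^*\partial_z\tilde A_j, \tag{22}$$
$$E-\omega_0G_0-\omega_1G_1=\mathcal S(\tilde A)+b\|P\|^2. \tag{23}$$

For the soliton (12), the off-diagonal blocks of $G$ are both conserved and proportional to $e^{\pm i(\omega_1-\omega_0)t}$, so they vanish. By parity,
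$$G(\Phi_Y)=\operatorname{diag}\Big(N_*,\ \Gamma_1\frac{sM}{d}YY^*\Big),\qquad N_*=\Gamma_0(1-s)M .$$
Its trace is $T_*=N_*+\Gamma_1sM$. Since $Y^*Y+\overline{Y^*Y}=2$, we have $YY^*\le2$. Moreover $2s/d<1-s$ and $\Gamma_1/\Gamma_0\to1$. So for large $R$, the number $N_*$ is the largest eigenvalue of $G(\Phi_Y)$, and it is simple.

Let $N$ be the largest eigenvalue of $G$, and define
$$\mathcal L=E-\omega_1\operatorname{tr}G+(\omega_1-\omega_0)N+(N-N_*)^2+(\operatorname{tr}G-T_*)^2 .$$
This functional is continuous, conserved, and invariant under translations and $U(n)$. It equals $\mathcal S(U)$ on
$$\mathcal M=\{V\Phi_Y(\cdot-x_0):\ V\in U(n),\ Y\text{ admissible},\ x_0\in\mathbb R^d\},$$
a set that is compact modulo translations. We claim that for each large $R$, in a neighbourhood of $\mathcal M$,
$$\mathcal L-\mathcal S(U)\ge c_R\operatorname{dist}_X(\,\cdot\,,\mathcal M)^2,\qquad c_R>0. \tag{24}$$
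By invariance and compactness it suffices to prove this near each $\Phi_Y$.

### 5.2 Choice of position and polarization basis

We seek a small $x_0$, a matrix $V\in U(n)$, and a matrix $O\in O(m)$ acting on the block 1, both near the identity, such that
$$v=O\,e^{-i\kappa\Omega z}\,VA(\cdot+x_0)-U$$
satisfies (a)–(c). At the soliton the parameters act infinitesimally as follows.

- Unitary mixing of the two blocks gives $v_1=e^{-i\kappa(\omega_1-\omega_0)z}f\xi$, with any $\xi\in\mathbb C^{n-1}$. Since $\omega_1-\omega_0=O(R^{-2})$, it changes $\int fv_1$ by a nonzero multiple of $\xi$.
- The phase of $A_0$ gives $v=(if,0)$ and adjusts only the second condition of (a).
- The generators of $O(m)$ give $v=(0,g\Xi\hat x)$ with $\Xi$ antisymmetric. They adjust all of (b) and leave (a) unchanged.
- These three kinds of variation have $u\cdot v=0$. Translations have $u\cdot v=\partial_ja$, and they adjust (c) by (16).

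The derivative of the conditions is therefore block triangular and onto. The implicit function theorem supplies the parameters, and $v\to0$ in $H^1$ as the state tends to $\Phi_Y$. We rename $VA(\cdot+x_0)$ as $A$.

### 5.3 The lower bound

We have $N\ge G_0$, and both are close to $N_*$. The function $(\omega_1-\omega_0)N+(N-N_*)^2$ is increasing there. Since $\mathcal S$ is invariant under $O(m)$, (23) gives
$$\mathcal L-\mathcal S(U)\ge Q(v)+b\|P\|^2+F^2+o(\|v\|_{H^1}^2), \tag{25}$$
where $F^2=(G_0-N_*)^2+(\operatorname{tr}G-T_*)^2$. The remainder is understood at fixed $R$.

It remains to bound $\delta$. The last integral in (22) vanishes at $v=0$ by parity. Its linear part is $2\int\partial_zU\cdot Jv$, for a constant real antisymmetric matrix $J$ of norm one. Integration by parts gives
$$\int\partial_zU\cdot Jv=\int a\phi\,u_z\cdot Ju+\frac12\int a^2(u_z\cdot Jw-u\cdot Jw_z).$$
By (8) and (18), this is at most $CR^{d/2}(D+Z)$ in modulus. Also $\|\tilde A_j\|^2=\|U_j\|^2+2\delta_j+\|v_j\|^2$. Thus (22) implies
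$$|\delta|\le CF+CR^{d/2}\big(b\|P\|+D+Z\big)+C\|v\|_{H^1}^2,$$
and so
$$R^{-d-1}|\delta|^2\le CR^{-1}\big(F^2+b\|P\|^2+D^2+Z^2\big)+C\|v\|_{H^1}^4 .$$
For large $R$, Lemma 4 and (25) now give
$$\mathcal L-\mathcal S(U)\ge c(D^2+Z^2)+\tfrac b2\|P\|^2+o(\|v\|_{H^1}^2).$$
The right side controls the squared distance to $\Phi_{O^{-1}Y}\in\mathcal M$. This proves (24).

By (24), conservation of $\mathcal L$ and continuity in time, a solution that starts close enough to $\Phi_{Y_0}$ stays arbitrarily close to $\mathcal M$. It is then global by Section 2.2. Since $G$ is conserved and $\mathcal M$ is compact modulo translations, the solution stays close to the part of $\mathcal M$ where $G=G(\Phi_{Y_0})$. There $V$ is block diagonal, because $N_*$ is simple. That part of $\mathcal M$ is exactly $\mathcal O$. ∎

## 6. Conclusion

With any defocusing quintic term, the amplitude equation has smooth vortex solitons of finite energy that are nonlinearly stable throughout the dispersion interval (3). They have the symmetric intensity and the internal $l=1$ structure sought in [1]. The proof also applies with $\kappa=0$ and $0<b<1/4$. In that case $A=e^{it/2b}\Psi$ turns (2) into a Klein–Gordon equation with a sextic potential, and (13) gives stable spinning multicomponent Q-balls.

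The quintic term cannot be dropped from this argument. In the cubic 3D+1 Schrödinger equation, the dilation $\tau^{3/2}A(\tau x)$ preserves $G$ and gives the energy $\tau^2E_1-\tau^3E_2$, with $E_1,E_2>0$. A standing wave of finite energy is a strict maximum along this curve.

The threshold $R_0$ is not computed, only unit charge is treated, and the Theorem allows the vortex axis to drift in three dimensions. The nonlinearity is assumed to depend on the total intensity alone. In [1] this form is derived for linear polarization; for the fields (13) it is an assumption on the medium.

## Appendix 1. Construction of the radial profiles

We prove Proposition 1. The Harnack, De Giorgi–Nash and Schauder estimates are used in their standard interior forms [20].

### A1.1 Minimization

To exclude a hole at the centre, we temporarily replace $W$ by
$$\tilde W=W+2\big(\tfrac12-\rho\big)_+^2\,\mathbf 1_{r<R/2},$$
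and denote the corresponding functional by $\tilde I$. Then
$$\tilde W'(\rho)\le-\tfrac14\ \text{ on }[0,\tfrac12],\qquad \tilde W'(\rho)\le-\tfrac14(1-\rho)\ \text{ on }[0,1]\qquad(r<R/2). \tag{26}$$

Minimize $\tilde I(U)-\|U\|^2$ over $U=(f,g\hat x)\in H^1$, with $f,g$ real and radial, $\|f\|^2\le(1-s)M$ and $\|g\|^2\le sM$. The functional is at least $\|\nabla U\|^2-M$. Its only negative term, $-2\int|U|^4$, is weakly continuous by radial compactness. Hence a minimizer exists, and we may take $f,g\ge0$.

As a trial field take $a=a_\infty(r-R')$ and $\chi=\min(\tau r/R,\pi/2)$, with $R'=R+O(1)$ and $\tau\in(0,\pi)$ chosen to give equality in both constraints. Since $\int_{\mathbb R}a_\infty'^2+W(a_\infty^2)=\frac12$, the minimizer satisfies
$$\tilde I(U)+(M-\|U\|^2)\le\big(\tfrac12+o(1)\big)|S^{d-1}|R^{d-1}. \tag{27}$$
In particular $\|f\|^2,\|g\|^2\ge cR^d$.

The Euler–Lagrange equations are $-\Delta U_j+\tilde W'(a^2)U_j=\mu_jU_j$, with $\mu_j=1$ if the corresponding constraint is strict. Test with $U_j$ and use $\rho|\tilde W'|\le C(W+\sqrt{\rho W})$. By (27), $\mu_j=O(R^{-1/2})$, so both constraints are equalities.

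Kato's inequality $\Delta a\ge(\tilde W'(a^2)-\max\mu_j)a$ and the maximum principle give $a\le1+CR^{-1/2}$. Then $|\nabla U|\le C$, $f>0$, and $g>0$ for $r>0$. Harnack's inequality and the gradient estimate give $|a'|\le Ca$ for $r\ge1$. Both profiles decay exponentially, since $W'(0)=1>\mu_j$.

Put $\mu=\mu_0$ and $\lambda=\mu_1-\mu_0$. Equations (5), (10) and (11) hold with $\tilde W$ in place of $W$. By positivity, $f$ is the ground state of $H$ and $g\hat x_j$ are its lowest $l=1$ modes. Thus $\lambda>0$, and for radial trial functions $y$,
$$\lambda\int f^2y^2\le\int f^2\big(y'^2+(d-1)y^2/r^2\big).$$

We follow Weinberger [16]. Define $r_0$ by $|B_{r_0}|\sup f^2=\|f\|^2$. Take $y=t-t^2/2$ for $t=r/r_0\le1$, and $y=\frac12$ beyond. Then $y^2$ is nondecreasing, and the bracket on the right is nonincreasing. Replacing $f^2$ by $\mathbf 1_{B_{r_0}}\sup f^2$ can only raise the quotient. Integration gives $\lambda\le\Lambda_d/r_0^2$, with
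$$\Lambda_2=\frac{5/16}{11/120}=\frac{75}{22},\qquad\Lambda_3=\frac{3/10}{29/420}=\frac{126}{29}.$$
Since $r_0^d\ge(1-s-o(1))R^d$, this proves (6).

The quantity $r^{d-1}a^2\chi'=r^{d-1}(fg'-f'g)$ vanishes at $0$ and at infinity. By (11) it first increases and then decreases. Hence $\chi'>0$.

### A1.2 The central region

Since $\chi$ increases,
$$(1-s)M\le(2^{-d}+o(1))M+M\cos^2\chi(R/2).$$
So $\cos\chi\ge c$ on $B_{R/2}$.

Fix a radius for which the first Dirichlet eigenvalue of a ball is below $1/5$. If $a^2\le\frac12$ on such a ball inside $B_{R/2}$, then (26) gives $-\Delta f\ge f/5$ there. This is impossible for $f>0$. Each such ball therefore contains a point where $f\ge c$, and Harnack's inequality gives $f\ge c$ on $B_{R/2}$.

The field $k=\hat x\tan\chi$ is bounded on $B_{R/2}$ and solves
$$\operatorname{div}(f^2\nabla k)+\lambda f^2k=0. \tag{28}$$
By the De Giorgi–Nash theorem, $k(R\,\cdot)$ is bounded in $C^\sigma(B_{0.45})$ for some $\sigma>0$. The gradient estimate for (28) on unit balls then gives $|\nabla u|\le|\nabla k|\le CR^{-\sigma}$ on $B_{0.4R}$. Decreasing $\sigma$ so that $\sigma\le\frac12$, we have $|\mu|+|q|\le CR^{-\sigma}$ there.

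By (27) there is $r_1\in(R/3,0.4R)$ with $W(a^2(r_1))\le C/R$, and so $|a(r_1)-1|\le CR^{-1/2}$. At an interior minimum of $a$ in $B_{r_1}$, the equation $Ha=qa$ gives $\tilde W'(a^2)\ge\mu+q$. With (26) we conclude that $|a-1|\le CR^{-\sigma}$ on $B_{R/3}$.

Since also $|\nabla a|\le C$, the function $a(R\,\cdot)$ is bounded in $C^{\sigma/(1+\sigma)}(B_{1/3})$. The same then holds for the rescaled coefficient $f^2=a^2/(1+|k|^2)$. Schauder's estimate for the rescaled equation (28) yields $|\nabla u|\le C/R$ on $B_{R/4}$.

### A1.3 The edge and the tail

Let $R_*$ be the largest radius at which $a^2=\frac12$. Beyond it $a^2\le4W(a^2)$, so the power there is $O(R^{d-1})$. Hence $R_*\ge R-o(R)$.

Along subsequences, $(f,g)(R_*+t)$ converges locally to a solution of $y''=W'(|y|^2)y$. This solution has finite energy by (27), with $|y(0)|^2=\frac12$ and $|y|^2\le\frac12$ for $t>0$. It therefore vanishes at $+\infty$ together with its derivative. Both the Wronskian of its components and $|y'|^2-W$ are then zero, so $|y|=a_\infty$.

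This layer carries the energy $\frac12$ per unit area. By (27), $R_*=R+o(R)$, and the energy outside $|r-R_*|<T$ is at most $(\epsilon_T+o(1))R^{d-1}$, where $\epsilon_T\to0$ as $T\to\infty$. Since $2|a'|\sqrt W\le a'^2+W$, the strictly increasing function $\int_0^a t|1-t^2|\,dt$ of $a$ varies by at most $C\epsilon_T+o(1)$ on the rest of $r\ge R/4$. Together with A1.2 this proves (7). In particular $a^2>\frac12$ on $B_{R/2}$, so the modification of $W$ is inactive and $U$ is a smooth solution of (5).

For $r\ge R_*+C$ we have $W'(a^2)-\mu_j\ge\frac14$. There each of $y=f,g$ decreases and satisfies $y''\ge y/4$. Thus $y'^2-y^2/4$ decreases to zero, and $a'\le-a/2$. With (7) this gives
$$\mathfrak m(r):=\int_r^\infty a^2t^{d-1}dt\le C\big(1+(R_*-r)_+\big)a^2r^{d-1},\qquad r\ge R/4 .$$
Integration of (11) from infinity gives $r^{d-1}a^2\chi'\le\lambda\mathfrak m(r)$. This completes (8), since $|\nabla u|^2=\chi'^2+(d-1)r^{-2}\sin^2\chi$.

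Finally, let $\zeta$ rise from 0 to 1 on $[R/4,R/2]$ with $\zeta'\le C/R$, and put $\Theta(r)=\zeta(r)\,\mathfrak m(\max(r,R_*-l))$. Then $\Theta\le Cl\,a^2r^{d-1}$. For $r>R_*-l$ we have $\Theta'=-a^2r^{d-1}$, and for smaller $r$ we have $\Theta'\le ClR^{-1}a^2r^{d-1}$. Integrating $\partial_r(\Theta|w|^2)$ along rays gives
$$\int_{r>R_*-l}a^2|w|^2\le Cl\int a^2\big(R^{-1}|w|^2+|w||\nabla w|\big),$$
and (9) follows. ∎
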